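\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\HC}{\boldsymbol{\nabla}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short construction of the Hitchin connection]{A Short Construction of the Hitchin Connection\\ for Weakly Restricted Families of K\"ahler Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Andersen and Rasmussen that a weakly restricted family of K\"ahler structures carries a Hitchin connection. We obtain their explicit formula, on compact and non-compact manifolds alike. In holomorphic coordinates their operator is a quadratic expression in two sets of first order operators, which satisfy the canonical commutation relations at levels $k$ and $k+n$. Its defining equation then follows from four applications of the Leibniz rule. Neither the Riemann curvature tensor nor the variation of the Levi-Civita connection is needed.
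\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of Andersen and Rasmussen \cite{AR}. The Hitchin connection compares the geometric quantizations of a symplectic manifold for different complex structures. It was found for moduli spaces of flat connections by Hitchin \cite{H} and by Axelrod, Della Pietra and Witten \cite{ADW}. Andersen \cite{A} extended it to rigid families of K\"ahler structures, and \cite{AR} treats the much larger class of weakly restricted families.

We begin with the setting. Let $(M,\omega)$ be a connected symplectic manifold of dimension $2m$, and let $J_\sigma$, $\sigma\in\T$, be a smooth family of compatible complex structures. The K\"ahler manifold $M_\sigma=(M,\omega,J_\sigma)$ has metric $g=\omega(\cdot,J\cdot)$, Ricci form $\rho$, holomorphic tangent bundle $T'M_\sigma$ and Levi-Civita divergence $\delta$. A dot denotes contraction of adjacent tensors. The derivative of $J$ along a real vector field $V$ on $\T$ anticommutes with $J$, so
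\[
V[J]=\mu(V)+\overline{\mu(V)},\qquad \mu(V)_\sigma\in\Omega^{0,1}(M_\sigma,T'M_\sigma).
\]
The family is \emph{holomorphic} if $\T$ is a complex manifold and $\mu(V)=V'[J]$, where $V'$ is the $(1,0)$-part of $V$.

\begin{definition}
The family is \emph{weakly restricted} if there are one-forms $\beta$ and $G_\beta$ on $\T$, with values in $C^\infty(M,T'M_\sigma)$ and $H^0(M_\sigma,S^2T'M_\sigma)$ respectively, such that
\begin{equation}\label{eq:wr}
G_\beta(V)\cdot\omega=\mu(V)+\delbar\beta(V).
\end{equation}
\end{definition}

The rigid families are those where one can take $\beta=0$. If $c_1(M,\omega)=n[\frac{\omega}{2\pi}]$, then a \emph{family of Ricci potentials} is a smooth function $F$ on $\T\times M$ such that
\begin{equation}\label{eq:ricci}
\rho=n\omega+2i\del\delbar F
\end{equation}
on each $M_\sigma$.

Let $\cL$ be a prequantum line bundle, that is, a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. The quantum space at level $k$ is $H^{(k)}_\sigma=H^0(M_\sigma,\cL^k)$, the kernel of $\nabla^{0,1}_\sigma$ in $C^\infty(M,\cL^k)$. A section $G$ of $S^2T'M_\sigma$ defines the operator $\Delta_Gs=\Tr\nabla(G\cdot\nabla s)$ on $C^\infty(M,\cL^k)$.

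\begin{definition}[Hitchin connection]
Let $u$ be a one-form on $\T$ whose values are differential operators on $\cL^k$. The connection $\HC_Vs=V[s]+u(V)s$ in $\T\times C^\infty(M,\cL^k)$ is a \emph{Hitchin connection} if $\HC_Vs$ takes values in the spaces $H^{(k)}_\sigma$ whenever $s$ does.
\end{definition}

The result we prove is \cite[Theorem 1]{AR}.

\begin{theorem}[Andersen and Rasmussen]\label{thm:main}
Suppose that $(M,\omega)$ has a prequantum line bundle $\cL$, that $c_1(M,\omega)=n[\frac{\omega}{2\pi}]$ with $n\in\mathbb Z$, and that $b_1(M)=0$. Let $J$ be a weakly restricted holomorphic family with a family of Ricci potentials $F$, and put
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega(V)={}&-\delta(G_\beta(V))\cdot\omega+\delta(\delbar\beta(V))-2dF\cdot G_\beta(V)\cdot\omega\\
&+2\delbar\beta(V)\cdot dF+4i\delbar V'[F].
\end{split}
\end{equation}
\begin{enumerate}
\item[(i)] There is a one-form $\psi$ on $\T$, with values in $C^\infty(M)$, such that $\delbar\psi(V)=\Omega(V)$. If every holomorphic function on every $M_\sigma$ is constant, for example if $M$ is compact, then one can take $\psi=0$.
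\item[(ii)] Let $2k+n\neq0$, and let $\phi$ and $\psi$ be any $C^\infty(M)$-valued one-forms with $\delbar\phi(V)=\omega\cdot\beta(V)$ and $\delbar\psi(V)=\Omega(V)$. Then
\begin{equation}\label{eq:u}
\begin{split}
u(V)=\frac1{2(2k+n)}\Big(&\Delta_{G_\beta(V)}+2\nabla_{G_\beta(V)\cdot dF}-i(2k+n)\nabla_{\beta(V)}\\
&+4kV'[F]-2ik\,dF\cdot\beta(V)-ik\,\delta(\beta(V))\\
&+2k(k+n)\phi(V)+ik\,\psi(V)\Big)
\end{split}
\end{equation}
defines a Hitchin connection.
\end{enumerate}
\end{theorem}

The function $\phi(V)$ is part of the data in (ii), as it is in the proof in \cite{AR}, where a solution of its equation is taken as given. We show in addition that it always exists when $M$ is compact. For non-compact $M$ it can fail to exist for every choice of $\beta$, so its existence cannot be added to the conclusion.

Our main observation concerns the shape of \eqref{eq:u}. In holomorphic coordinates, put $D_a=\nabla_a+\del_a(\log\det g+2F)$ and $l=k+n$. Apart from the function $4kV'[F]+ik\psi(V)$, the bracket in \eqref{eq:u} is
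\begin{equation}\label{eq:Pintro}
D_aG^{ab}\nabla_b-ik\,D_a\beta^a-il\,\beta^a\nabla_a+2kl\,\phi ,
\end{equation}
where $G=G_\beta(V)$. The commutator of each factor here with $\nabla^{0,1}$ is given directly by one of the hypotheses. This replaces the separate tensor calculations in Lemmas 2, 3 and 5 and Proposition 3 of \cite{AR}. The constant $2k+n$, familiar from \cite{H}, arises as the sum of the two levels $k$ and $l$.

The only other ingredient is that $\Omega(V)$ is closed. In \cite{AR} this comes from the Bianchi identity for the canonical bundle over $\T\times M$, whose curvature was computed in \cite{AGL} from the variation of the Levi-Civita connection. We prove it directly, by differentiating the exterior derivative of one $(m,0)$-form. The underlying variation formula for the Ricci form is well known (see also \cite{GST}), and the idea of reading it off from an $(m,0)$-form goes back to Donaldson \cite{D}.

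The reduction to an equation for $u$, Lemma \ref{lem:crit} below, is the usual one from \cite{H,A}; Charles \cite[Section 3]{C} also formulates it as an equation between operators. There are cohomological existence criteria as well \cite{H,vGdJ,BBMP}. They need global hypotheses on the cohomology of $M_\sigma$ and yield a projective connection, and we do not use them.

Sections \ref{sec:quant}--\ref{sec:hitchin} contain the whole proof, which also gives the version for smooth families, \cite[Theorem 2]{AR}. Section \ref{sec:phi} discusses the existence of $\phi$ and is not needed for either theorem.

\section{Quantization in Holomorphic Coordinates}\label{sec:quant}

Fix $\sigma$ and local holomorphic coordinates $z^1,\dots,z^m$ on $M_\sigma$. Write $\del_a$, $\del_{\bar c}$ for the coordinate vector fields and $\nabla_a$, $\nabla_{\bar c}$ for the corresponding covariant derivatives on $\cL^k$. Repeated indices are summed. Components of tensors are treated as ordinary functions, and a product involving $\nabla_a$ or $D_a$ is a composition of operators on $\cL^k$. With $\omega_{a\bar c}=\omega(\del_a,\del_{\bar c})=ig_{a\bar c}$, the contractions above are
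\[
(G\cdot\omega)^a_{\bar c}=G^{ab}\omega_{b\bar c},\qquad
(\omega\cdot\beta)_{\bar c}=-\omega_{a\bar c}\beta^a .
\]

We use two textbook facts about K\"ahler metrics. The first is that $\rho=-i\del\delbar\log\det(g_{a\bar c})$. It turns \eqref{eq:ricci} into
\begin{equation}\label{eq:lambda}
\del\delbar\lambda=in\omega,\qquad\text{where}\quad \lambda=\log\det(g_{a\bar c})+2F .
\end{equation}
Put $D_a=\nabla_a+\del_a\lambda$ and $l=k+n$. Since $\cL^k$ has curvature $-ik\omega$, we get
\begin{equation}\label{eq:ccr}
[\nabla_{\bar c},\nabla_a]=ik\,\omega_{a\bar c},\qquad
[\nabla_{\bar c},D_a]=il\,\omega_{a\bar c}.
\end{equation}

The second fact is that the Christoffel symbols of mixed type vanish, while $\Gamma^b_{ba}=\del_a\log\det(g_{b\bar c})$. Write $\delta_FX=\delta X+2dF\cdot X$. If $X=X^a\del_a$ is a section of $T'M_\sigma$, or a $(0,1)$-form with values in $T'M_\sigma$, it follows that
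\begin{equation}\label{eq:div}
\delta_FX=\del_a(X^a)+(\del_a\lambda)X^a .
\end{equation}
For the same reason we have the operator identities
\begin{equation}\label{eq:D}
D_aX^a=X^a\nabla_a+\delta_FX,\qquad
D_aG^{ab}\nabla_b=\Delta_G+2\nabla_{G\cdot dF}.
\end{equation}

\section{Families of K\"ahler Structures}\label{sec:fam}

We now let $\sigma$ vary. The projections onto the two types are $\frac12(\Id\mp iJ)$, so smooth families of functions $f$ and of sections $s$ satisfy
\begin{equation}\label{eq:var}
\begin{split}
V[\del f]&=\del V[f]-\tfrac i2\,df\circ V[J],\\
V[\nabla^{0,1}s]&=\nabla^{0,1}V[s]+\tfrac i2\,\nabla s\circ V[J].
\end{split}
\end{equation}

\subsection{Smooth Families and the Canonical Line Bundle}

\begin{proposition}\label{pro:closed}
For any smooth family of K\"ahler structures with a family of Ricci potentials $F$, and any real or complex vector field $V$ on $\T$, the one-form
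\[
\Xi(V)=4i\delbar V[F]-\delta_F(V[J])
\]
is closed on each $M_\sigma$.
\end{proposition}

\begin{proof}
By linearity we may assume that $V$ is real. Fix $\sigma$ and holomorphic coordinates $z^a$ near a point of $M_\sigma$, and write $\mu(V)_\sigma=\mu^a\del_a$ with $(0,1)$-forms $\mu^a$. For $\tau$ near $\sigma$, the form
\[
\Theta_\tau=\del_\tau z^1\wedge\dots\wedge\del_\tau z^m
\]
is a smooth frame of the canonical bundle of $M_\tau$ near this point. Since $J_\tau$ is integrable, $d\Theta_\tau=\theta_\tau\wedge\Theta_\tau$ for a unique $(0,1)$-form $\theta_\tau$ on $M_\tau$. Put $\lambda_\tau=2F_\tau-\log|\Theta_\tau|^2$, with the norm normalized so that $\lambda_\sigma$ is the function in \eqref{eq:lambda}. These objects are smooth in $\tau$, and for every $\tau$ we have
\begin{equation}\label{eq:curv}
d(\theta-\bar\theta-\del\lambda)=in\omega .
\end{equation}
Indeed, fix $\tau$ and write locally $\Theta=e^hdw^1\wedge\dots\wedge dw^m$ in holomorphic coordinates on $M_\tau$. Then $\theta=\delbar h$ and $\lambda=\lambda^w-h-\bar h$, where $\lambda^w$ is the function in \eqref{eq:lambda} for these coordinates. So $\theta-\bar\theta-\del\lambda=dh-\del\lambda^w$, whose differential is $\del\delbar\lambda^w=in\omega$.

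We differentiate \eqref{eq:curv} along $V$ at $\tau=\sigma$. By \eqref{eq:var},
\[
V[\Theta]=-\tfrac i2\sum_a dz^1\wedge\dots\wedge\mu^a\wedge\dots\wedge dz^m ,
\]
with $\mu^a$ in the $a$-th place. This form has type $(m-1,1)$, so $V[\Theta\wedge\bar\Theta]=0$. As $\Theta\wedge\bar\Theta$ is a constant multiple of $|\Theta|^2\omega^m$, we get $V[\lambda]=2V[F]$. Since $\theta_\sigma=0$, the form $V[\theta]$ has type $(0,1)$, and
\[
V[\theta]\wedge\Theta=(dV[\Theta])^{m,1}=\tfrac i2\,\del_a(\mu^a)\wedge\Theta .
\]
Thus $V[\theta]=\frac i2\del_a(\mu^a)$. Using \eqref{eq:var}, and then \eqref{eq:div} for $\mu$ and its analogue for $\bar\mu$, we find
\begin{align*}
V[\theta-\bar\theta-\del\lambda]
&=\tfrac i2\big(\del_a(\mu^a)+\overline{\del_a(\mu^a)}+d\lambda\circ V[J]\big)-2\del V[F]\\
&=-\tfrac i2\,\Xi(V)-2\,dV[F].
\end{align*}
The left hand side is closed by \eqref{eq:curv}, because $\omega$ does not depend on $\tau$.
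\end{proof}

\subsection{Holomorphic Families}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Since $\omega$ is parallel and $\mu(V)=V'[J]$, inserting \eqref{eq:wr} in \eqref{eq:Omega} gives
\begin{equation}\label{eq:Omega2}
\Omega(V)=4i\delbar V'[F]-\delta_F\mu(V)=\Xi(V').
\end{equation}
So $\Omega(V)$ is a closed form of type $(0,1)$. Fix $x_0\in M$. As $b_1(M)=0$, we can define $\psi(V)(x)=\int_{x_0}^x\Omega(V)$, which is linear in $V$ and smooth in $(\sigma,x)$. Then $\delbar\psi(V)=\Omega(V)$ and $\del\psi(V)=0$. In particular $\overline{\psi(V)}$ is holomorphic and vanishes at $x_0$, so it is zero if all holomorphic functions are constant.
\end{proof}

\section{The Hitchin Connection}\label{sec:hitchin}

We first recall the equation that $u$ should solve.

\begin{lemma}\label{lem:crit}
If $[\nabla_{\bar c},u(V)]=\frac i2\mu(V)^a_{\bar c}\nabla_a$ in every holomorphic chart of every $M_\sigma$, then $u$ defines a Hitchin connection.
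\end{lemma}

\begin{proof}
Suppose that $\nabla^{0,1}s=0$ for all $\sigma$. Then $\nabla_{\bar c}V[s]=-\frac i2\mu(V)^a_{\bar c}\nabla_as$ by \eqref{eq:var}, and $\nabla_{\bar c}u(V)s=\frac i2\mu(V)^a_{\bar c}\nabla_as$ by assumption. Hence $\nabla_{\bar c}\HC_Vs=0$.
\end{proof}

\subsection{Weakly Restricted Families}

The main calculation takes place on a single K\"ahler manifold $M_\sigma$.

\begin{proposition}\label{pro:comm}
Let $G\in H^0(M_\sigma,S^2T'M_\sigma)$ and $\beta\in C^\infty(M,T'M_\sigma)$, and let $\phi$ satisfy $\delbar\phi=\omega\cdot\beta$. Put $\mu=G\cdot\omega-\delbar\beta$ and
\[
P=\Delta_G+2\nabla_{G\cdot dF}-i(2k+n)\nabla_\beta-ik\,\delta_F\beta+2k(k+n)\phi .
\]
Then
\[
[\nabla_{\bar c},P]=i(2k+n)\,\mu^a_{\bar c}\nabla_a+ik\,(\delta_F\mu)_{\bar c}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:D}, the operator $P$ is given locally by \eqref{eq:Pintro}. Put $\nu=G\cdot\omega$. The hypotheses say that $G^{ab}=G^{ba}$ and
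\[
[\nabla_{\bar c},G^{ab}]=0,\qquad
[\nabla_{\bar c},\beta^a]=\nu^a_{\bar c}-\mu^a_{\bar c},\qquad
[\nabla_{\bar c},\phi]=-\omega_{a\bar c}\beta^a .
\]
Together with \eqref{eq:ccr}, the Leibniz rule gives
\begin{align*}
[\nabla_{\bar c},\,D_aG^{ab}\nabla_b]&=ik\,D_a\nu^a_{\bar c}+il\,\nu^a_{\bar c}\nabla_a,\\
[\nabla_{\bar c},\,-ik\,D_a\beta^a]&=-ik\,D_a(\nu^a_{\bar c}-\mu^a_{\bar c})+kl\,\omega_{a\bar c}\beta^a,\\
[\nabla_{\bar c},\,-il\,\beta^a\nabla_a]&=-il\,(\nu^a_{\bar c}-\mu^a_{\bar c})\nabla_a+kl\,\omega_{a\bar c}\beta^a,\\
[\nabla_{\bar c},\,2kl\,\phi]&=-2kl\,\omega_{a\bar c}\beta^a .
\end{align*}
The sum is $ik\,D_a\mu^a_{\bar c}+il\,\mu^a_{\bar c}\nabla_a$, which is the claimed expression by \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $P$ be the operator associated to $G_\beta(V)$, $\beta(V)$ and $\phi(V)$. Then $\mu=\mu(V)$ by \eqref{eq:wr}, and
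\[
2(2k+n)\,u(V)=P+4kV'[F]+ik\,\psi(V).
\]
By \eqref{eq:Omega2},
\begin{equation}\label{eq:zero}
\delbar\big(4kV'[F]+ik\,\psi(V)\big)=-ik\,\delta_F\mu(V).
\end{equation}
This cancels the last term in Proposition \ref{pro:comm}, so Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{The Connection for Smooth Families}

The same argument proves \cite[Theorem 2]{AR}.

\begin{theorem}[Andersen and Rasmussen]\label{thm:smooth}
Keep the hypotheses of Theorem \ref{thm:main}, but let $\T$ and $J$ be merely smooth, and replace $V'[F]$ by $V[F]$ in \eqref{eq:Omega} and \eqref{eq:u}. Then the equation $\delbar\psi(V)=\Omega(V)$ still has a solution, and statement \textup{(ii)} still holds.
\end{theorem}

\begin{proof}
Now $\Omega(V)=4i\delbar V[F]-\delta_F\mu(V)$ is the $(0,1)$-part of the closed form $\Xi(V)$, so $\psi(V)(x)=\int_{x_0}^x\Xi(V)$ is a solution. Every solution satisfies \eqref{eq:zero} with $V[F]$ in place of $V'[F]$, and we conclude as before.
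\end{proof}

\section{The Function $\phi$ and an Example}\label{sec:phi}

\begin{proposition}
If $M$ is compact and $b_1(M)=0$, then every weakly restricted family admits a smooth one-form $\phi$ with $\delbar\phi(V)=\omega\cdot\beta(V)$.
\end{proposition}

\begin{proof}
Suppressing $V$ and using \eqref{eq:wr}, we have
\[
\del_{\bar d}(\omega_{a\bar c}\beta^a)=(\del_{\bar d}\omega_{a\bar c})\beta^a+\omega_{a\bar c}G_\beta^{ab}\omega_{b\bar d}-\omega_{a\bar c}\mu^a_{\bar d}.
\]
Each term is symmetric in $c$ and $d$: the first because $d\omega=0$, the second because $G_\beta$ is symmetric, and the third because it equals $V[g](\del_{\bar c},\del_{\bar d})$. So $\omega\cdot\beta$ is $\delbar$-closed. By the Hodge decomposition $H^{0,1}(M_\sigma)=0$, so it has a unique primitive $\phi$ of mean zero. This primitive solves $\delbar^*\delbar\phi=\delbar^*(\omega\cdot\beta)$. The operators $\delbar^*\delbar$ form a smooth elliptic family and are invertible on functions of mean zero, so $\phi$ is smooth in $\sigma$.
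\end{proof}

We finish with a non-compact example in which no choice of $\beta$ admits a $\phi$. Let $N$ be the complement of the closed unit bidisc in $\bC^2$, with the form $\omega_0=i(dz\wedge d\bar z+dw\wedge d\bar w)$. It is simply connected. Choose $\chi\in C^\infty(\bC)$ with $\chi(w)=1/w$ for $|w|\geq\frac12$, and put
\[
f=z^{-1}\del_{\bar w}\chi(w),\qquad \alpha=f\,d\bar w .
\]
Extended by zero across $z=0$, the function $f$ is smooth on $N$, is holomorphic in $z$, and has bounded derivatives. The form $\alpha$ is $\delbar$-closed but not $\delbar$-exact. For if $\delbar\varphi=\alpha$, then $\varphi$ is holomorphic in $z$, so $r(w)=\frac1{2\pi i}\oint_{|z|=2}\varphi\,dz$ vanishes for $|w|>1$. Then $\chi-r$ is an entire function equal to $1/w$ for $|w|>1$, which is impossible.

For small $\sigma\in\bC$, let $J_\sigma$ be the complex structure on $N$ with local coordinates $z$ and $w_\sigma=w+\sigma f$. These functions Poisson commute and $J_\sigma$ is uniformly close to $J_0$, so $J_\sigma$ is compatible with $\omega_0$. Differentiating $\delbar_\sigma z=\delbar_\sigma w_\sigma=0$ gives
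\[
\mu(V)=2iV[\sigma]\,\delbar\big(f\,\del/\del w_\sigma\big).
\]
Hence the family is holomorphic and weakly restricted. In the coordinates $(z,w_\sigma)$, the function $F=-\frac12\log\det(g_{a\bar c})$ is a family of Ricci potentials with $n=0$. At $\sigma=0$, with $V[\sigma]=1$ and $(z^1,z^2)=(z,w)$, the general solution of \eqref{eq:wr} is
\[
\beta=-2if\,\del_2+(iG^{ab}\bar z^b+Y^a)\,\del_a ,
\]
where $G=G_\beta$ and $Y$ are holomorphic. For this solution,
\[
\omega_0\cdot\beta=-2\alpha+\delbar\big(\tfrac12G^{ab}\bar z^a\bar z^b-iY^a\bar z^a\big),
\]
which is never $\delbar$-exact.

In \cite{AR} there is also a standing assumption, which we have not needed, that the quantum spaces form a bundle over $\T$. It does not force $\phi$ to exist either. Take the product of the example with a fixed copy of $(N,J_0)$ carrying the K\"ahler form $\omega_0+\epsilon\,d(\alpha+\bar\alpha)$, for small $\epsilon>0$. The hypotheses of Theorem \ref{thm:main} still hold, and restriction to a slice $N\times\{x\}$ shows that there is still no $\phi$.

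For $k\geq1$ the quantum spaces of the product are all zero, so they do form a bundle. Indeed, in the standard Gaussian frame a holomorphic section over the second factor is a function $h$ with $\delbar h=t\alpha h$, where $t=ik\epsilon$. Then $h$ is holomorphic for $|w|>1$, the function $h_1=e^{-t\chi/z}h$ is holomorphic for $|z|>1$, and $h=e^{t/(zw)}h_1$ on the overlap. For each $j$, the Laurent terms $z^aw^b$ of $h$ and of $h_1$ with $a-b=j$ sum to $z^jp(zw)$ and $z^jq(zw)$ respectively, where $p$ and $q$ are meromorphic on $\bC$. The relation $p(\zeta)=e^{t/\zeta}q(\zeta)$ forces $p=q=0$, and hence $h=0$.

\end{document}
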